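# The envelope of societies: unbounded claims and the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The envelopment theorem of Bruss and Duerinckx says that, among resource dependent branching processes, the weakest-first society is best placed to survive and the strongest-first society worst. It assumes that all variables are bounded and that the strongest-first society is not critical. We show that either assumption can be dropped, but not both. Away from criticality, finite means suffice. At criticality the theorem holds under exponential moments, for every continuous claim distribution. It can fail at criticality with finite moments of any prescribed order below two: the strongest-first society may survive while another society dies out almost surely. We also show that the critical weakest-first society always dies out, whereas the critical strongest-first society can survive, according to an explicit second-order criterion.

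## 1. Introduction

Is serving the largest claims first always the surest road to extinction? What becomes of a society that produces exactly the critical amount of resources? And do the answers depend on a ceiling on what one individual may claim or produce?

These questions arise in the model of Bruss and Duerinckx (2015), cited below as [BD]. Parents create resources, children claim them, and a policy decides whose claims are met.

### 1.1. Objective

The main theorem of [BD] places every society between the weakest-first (w.f.) and the strongest-first (s.f.) society, as far as survival is concerned. It requires bounded offspring numbers, resources and claims, and it excludes the critical s.f.-society. One would like the theorem with neither restriction. We remove each restriction separately, and prove that the statement with both removed is false.

### 1.2. History of results

The extinction criteria and the envelopment theorem are Theorems 4.4, 4.7 and 4.13 of [BD]. That paper leaves the critical cases undecided (Remarks 4.5 and 4.8). It also asks for a monotonicity property that would allow unbounded reproduction and production (Remark 6.10).

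Jacquemain (2017) reformulates the criteria through Lorenz curves, again away from criticality. Bruss (2025) studies interacting subpopulations. We know of no earlier work that removes either restriction.

### 1.3. Related work

The count of smallest claims that fit a budget was studied by Coffman, Flatto and Weber (1987) and by Bruss and Robertson (1991). Our proof for the critical w.f.-society is the argument behind the BRS-inequality, applied with a random budget; see Steele (2016) and Bruss (2021).

Deciding the fate of a near-critical chain by comparing drift with variance goes back to Lamperti (1960); see Höpfner (1985) and Kersting (1986) for population models. The new point here is the computation of the drift. Extracting a Bernoulli component from a distribution is a known device; see Aizenman, Germinet, Klein and Warzel (2009).

## 2. The model

### 2.1. Reproduction, resources and claims

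Each individual has $D$ children and creates $R\ge0$ resources. Each child makes a claim $X\ge 0$ with distribution function $F=1-\bar F$. All these variables are independent, with means $m$, $r$ and $\mu$. A *family* consists of one parent's $D$ and $R$ and the claims of its children. We write $D(k)$ and $R(k)$ for the totals over $k$ families.

A *policy* orders the claims, as a function of the list of claims. They are served in this order until one cannot be met in full from the resources. The children served form the next generation.

### 2.2. Particular policies

Given $k$ parents, let $M_k$ be the number served in decreasing order of claims, and $N_k$ the number served in increasing order. These rules define the s.f.-process $(S_n)$ and the w.f.-process $(W_n)$. Every policy serves between $M_k$ and $N_k$ children.

Our positive results use only this last fact. We therefore call *resource dependent branching process* (RDBP) any process $(\Gamma_n)$ that obeys these bounds in each generation and does not anticipate later generations. We write $\Gamma_n(L)$ when $\Gamma_0=L$, and $q_\Gamma$ for the extinction probability when $\Gamma_0=1$.

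### 2.3. Regularity assumptions

Throughout we assume only the following.

1. $1<m<\infty$, $\mathrm P[D=0]>0$, $r<\infty$, $\mu<\infty$, and $F$ is continuous.
2. $\mathrm P[X_1+X_2\le R]>0$, where $X_1,X_2$ are independent claims.

The second condition makes the growth assumption of [BD] explicit. Without it, no process started from one individual exceeds one. With it, there is $x$ with $F(x)>0$ and $\mathrm P[R\ge2x]>0$, so every population can at least double with positive probability, whatever the policy.

As in [BD], Propositions 4.1 and 4.3, every RDBP tends to $0$ or $\infty$, and $\Gamma_n(L)\le W_n(L)$ for all $n$. Indeed, $k$ parents are childless with probability $\mathrm P[D=0]^k$, and $N_k$ increases with $k$.

If $r<m\mu$, let $\theta,\tau>0$ solve
$$\int_\theta^\infty x\,dF(x)=\frac rm=\int_0^\tau x\,dF(x),\tag{2.1}$$
and put $\alpha=m\bar F(\theta)$ and $\beta=mF(\tau)$. These values do not depend on the solutions chosen. If $r\ge m\mu$, put $\alpha=\beta=m$.

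## 3. Main results

Two alternatives will recur.

- **(E)** For every $L$, $S_n(L)\to0$ almost surely.
- **(U)** $\inf_\Gamma \mathrm P[\Gamma_n(L)\to\infty]\to1$ as $L\to\infty$, the infimum being over all RDBPs.

By the growth assumption, (U) implies $q_\Gamma<1$ for every RDBP.

### 3.1. Extinction criteria

**Theorem 3.1.** *We have $q_W<1$ if and only if $\beta>1$.*

**Theorem 3.2.** *If $\alpha<1$, then (E) holds. If $\alpha>1$, then (U) holds and, for every $\varepsilon>0$,*
$$\inf_\Gamma \mathrm P\Big[\alpha-\varepsilon\le\frac{\Gamma_{n+1}(L)}{\Gamma_n(L)}\le\beta+\varepsilon\ \text{ for all }n\Big]\xrightarrow[L\to\infty]{}1.$$

*Proof.* See Section 5.2 for both theorems.

For $\alpha=1$, define
$$v=\operatorname{Var}\Big(R-\sum_{i\le D}X_i\mathbf 1_{\{X_i>\theta\}}\Big),\qquad \sigma^2=\theta^{-2}\operatorname{Var}\Big(R-\sum_{i\le D}(X_i-\theta)^+\Big).$$
Both are positive because $F$ is continuous.

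**Theorem 3.3 (Critical s.f.-process).** *Let $\alpha=1$, let $D,R,X$ have finite variances, and let $F$ be differentiable at $\theta$.*

*(a) If $v>m\theta^3F'(\theta)(1+\sigma^2)$, then (U) holds. In particular $q_S<1$.*

*(b) If $v<m\theta^3F'(\theta)(1+\sigma^2)$, then (E) holds.*

*Proof.* See Sections 5.3 and 5.4.

### 3.2. Envelopment theorem

**Theorem 3.4 (Envelopment theorem).** *Assume one of the following:*

*(a) $\alpha\neq1$;*

*(b) $\alpha=1$, and $\mathrm E\,e^{\lambda(D+R+X)}<\infty$ for some $\lambda>0$;*

*(c) $\alpha=1$, and one of the two cases of Theorem 3.3 applies.*

*Then (E) or (U) holds. Consequently, uniformly over all RDBPs,*
$$\mathrm P\Big[\lim_nS_n(L)\le\lim_n\Gamma_n(L)\le\lim_nW_n(L)\Big]\xrightarrow[L\to\infty]{}1,\tag{3.1}$$
*and $q_W=1\Rightarrow q_\Gamma=1\Rightarrow q_S=1$.*

*Proof.* See Section 5.5.

In particular, for the bounded variables of [BD] the theorem holds without exception.

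### 3.3. Failure of the envelope

**Theorem 3.5.** *For every $p\in(1,2)$ there are laws with $D$ bounded, $\mathrm E R^p+\mathrm EX^p<\infty$, $\alpha=1$ and $F'(\theta)=0$, and there is a policy in the sense of Section 2.1, such that*
$$q_S<1,\qquad\text{but}\qquad \Gamma_n(L)\to0\ \text{ a.s. for every }L.$$
*Both (3.1) and the implication $q_\Gamma=1\Rightarrow q_S=1$ then fail.*

*Proof.* See Section 5.6.

With finite variances, $F'(\theta)=0$ would give (U). So the moment order two in Theorems 3.3(a) and 3.4(c) cannot be lowered.

## 4. Examples

Let $D$ be Poisson and $R$ constant.

(i) For claims uniform on $(0,1)$, criticality means $r=1-1/(2m)$ and $\theta=1-1/m$. The condition of Theorem 3.3(a) reads
$$\tfrac13(1+\theta+\theta^2)>m\theta^3+\frac{\theta}{3m}.$$
The two sides are $7/12$ and $1/3$ for $m=2$, and $19/27$ and $26/27$ for $m=3$. The critical s.f.-society can therefore survive when $m=2$, and dies out when $m=3$.

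(ii) For exponential claims of mean one, which the s.f.-results of [BD] do not cover, the critical production is $r=1+\log m$. There $\theta=\log m$, and the condition reads $\theta^3<\theta^2+2$. The fate of the critical society changes at $m\approx5.45$.

## 5. Proofs

### 5.1. Preliminary results

The letters $C,c$ denote positive constants that may change from line to line. In a generation with $k$ parents, let $B(t)$ be the number of claims exceeding $t$, let $\Sigma(t)$ be their sum, and put
$$\Lambda(t)=\frac1t\Big(R(k)-\sum_{i\le D(k)}(X_i-t)^+\Big)=B(t)+\frac{R(k)-\Sigma(t)}t .$$
The sum of the $j$ largest claims is at most
$$jt+\sum_i(X_i-t)^+,\tag{5.1}$$
with equality when $t$ is the $j$th largest claim. Taking $j=M_k+1$ gives
$$M_k\ge\min\{D(k),\Lambda(t)\}-1\qquad\text{for all }t>0.\tag{5.2}$$

Write $Tg(k)=\mathrm E\,g(M_k)$. For increasing $g$, the conditional mean of $g(\Gamma_{n+1})$ is at least $Tg(\Gamma_n)$ for every RDBP. For decreasing $g$ it is at most $Tg(\Gamma_n)$.

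If some nonnegative $g$ tending to infinity satisfies $Tg\le g$ at all large $k$, then (E) holds. Indeed, $g(S_n)$ is a nonnegative supermartingale while $S_n$ stays large, so it cannot tend to infinity.

Call a sequence of events $(\mathcal E_k)$ *typical* if $\mathcal E_k$ contains an intersection of finitely many events
$$\Big\{\Big|\frac1k\sum_{i\le k}\xi_i-\mathrm E\xi\Big|\le\varepsilon\Big\}.$$
Here $\varepsilon>0$ is fixed, and $\xi_i$ is a fixed function of the $i$th family, bounded in modulus by $C(D+R+\sum_{l\le D}X_l)$. Put
$$\pi_j=\max_{2^j\le k<2^{j+1}}\mathrm P[\mathcal E_k^c].$$

**Lemma 5.1.** *For a typical sequence, $\sum_j\pi_j<\infty$. With finite variances, $\sum_j2^j\pi_j<\infty$. With exponential moments, $\mathrm P[\mathcal E_k^c]\le Ce^{-ck}$.*

*Proof.* Let $s_k$ be one of the centred sums. For $2^j\le k<2^{j+1}$, $2^{j+2}\le l<2^{j+3}$ and $j$ large, the weak law for $s_l-s_k$ gives
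$$\mathrm P[|s_k|>\varepsilon k]\le2\,\mathrm P[|s_l|>\varepsilon l/16].$$
Now average over $l$. For every $\delta>0$, the series $\sum_l l^{-1}\mathrm P[|s_l|>\delta l]$ converges under a finite mean (Spitzer, 1956), and $\sum_l\mathrm P[|s_l|>\delta l]$ converges under a finite variance (Hsu and Robbins, 1947). The last assertion is Chernoff's bound. ∎

**Lemma 5.2.** *For $\varepsilon>0$, the events $\{|M_k-\alpha k|\le\varepsilon k\}$ and $\{|N_k-\beta k|\le\varepsilon k\}$ are typical.*

*Proof.* Let $\varepsilon$ be small and $r<m\mu$. Choose $t_\pm$ with $m\bar F(t_\pm)=\alpha\mp\varepsilon/2$. The event $\Sigma(t_+)\le R(k)<\Sigma(t_-)$ is typical, and on it $B(t_+)\le M_k\le B(t_-)$. For $N_k$, count the claims below a threshold in the same way. If $r\ge m\mu$, use $t_+$ alone, together with $M_k\le N_k\le D(k)$. ∎

**A binomial component.** Let $\bar F(t_1)>0$ and $0<\varepsilon<1$. The support of $F$ has no isolated points. So there are $0<\eta\le\varepsilon$ and intervals $I_0,I_1\subset(t_1,\infty)$ of positive mass such that
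$$(1-\varepsilon)\eta\le x-y\le\eta\qquad(x\in I_0,\ y\in I_1).$$
Let $n_*$ be the number of claims in $I_0\cup I_1$. Up to order, these claims can be generated as follows. Draw independent samples of size $n_*$ from $F$ conditioned on $I_1$ and on $I_0$. Draw an independent binomial variable $J$ with parameters $n_*$ and $p_*=\mathrm P[X\in I_1\mid X\in I_0\cup I_1]$. Keep the first $J$ entries of the first sample and the last $n_*-J$ entries of the second.

Let $\mathcal G$ be the $\sigma$-field generated by all data other than $J$. Given $\mathcal G$, raising $J$ by one lowers a single claim by an amount in $[(1-\varepsilon)\eta,\eta]$, and that claim stays above $t_1$.

### 5.2. Extinction criteria under finite means

*Proof of Theorem 3.2.* Since $M_k/k\le D(k)/k$ is uniformly integrable, Lemma 5.2 gives $\mathrm EM_k/k\to\alpha$. If $\alpha<1$, the function $g(k)=k$ proves (E).

Let $\alpha>1$. We may assume $\alpha-\varepsilon>1$. Let $\mathcal E_k$ be the intersection of the two events of Lemma 5.2. As long as these events occur, any RDBP has ratios in $[\alpha-\varepsilon,\beta+\varepsilon]$. It therefore visits each block $[2^j,2^{j+1})$ at most $C$ times. The probability of a first failure is at most $C\sum_{2^{j+1}>L}\pi_j$, which tends to zero. ∎

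*Proof of Theorem 3.1.* If $\beta>1$, apply the preceding argument to $N_k$ alone. If $\beta\le1$, then $r<m\mu$. Summing the identity $1=X_i/\tau+(1-X_i/\tau)$ over the children served gives
$$N_k\le\frac{R(k)}\tau+\sum_{i\le D(k)}\Big(1-\frac{X_i}\tau\Big)^+ .$$
By (2.1) the right side has mean $\beta k$. So $(W_n)$ is a nonnegative supermartingale and cannot tend to infinity. ∎

### 5.3. The drift at criticality

Let $\alpha=1$ and let the variances be finite. Fix $0<t_0<\theta<t_1$ with
$$\tfrac12<m\bar F(t_1)<1<m\bar F(t_0)<\tfrac32,$$
and consider the typical event
$$\mathcal E_k=\{\Sigma(t_1)<R(k)<\Sigma(t_0),\ \ k/2\le B(t_1),\ \ B(t_0)\le3k/2,\ \ D(k)\ge k\}.$$
By Lemma 5.1, $\mathrm P[\mathcal E_k^c]=o(1/k)$. On $\mathcal E_k$ we have $|M_k-k|\le k/2$.

Let $x(s)$ be the $\lceil s\rceil$th largest claim. On $\mathcal E_k$, define $\widetilde M$ by $\int_0^{\widetilde M}x(s)\,ds=R(k)$, and put $t^*=x(\widetilde M)$. Off $\mathcal E_k$, put $t^*=\theta$. Write $B=B(\theta)$ and $\Delta=R(k)-\Sigma(\theta)$. Then $\mathrm EB=\mathrm E\Lambda(\theta)=k$ and $\mathrm E\Delta=0$. On $\mathcal E_k$,
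$$M_k=\lfloor\widetilde M\rfloor,\qquad \widetilde M=\Lambda(t^*)=\Lambda(\theta)+G,\qquad G=\int_B^{\widetilde M}\Big(1-\frac{x(s)}\theta\Big)ds\ge0 .\tag{5.3}$$
Between $B$ and $\widetilde M$ we have $t_0<x(s)\le t_1$, so
$$|\Delta|/t_1\le|\widetilde M-B|\le|\Delta|/t_0.\tag{5.4}$$
Put $b_k=\mathrm E[M_k-k;\mathcal E_k]$ and $\sigma_k^2=k^{-1}\mathrm E[(M_k-k)^2;\mathcal E_k]$.

**Lemma 5.3.**

*(i) The variables $k^{-1}(M_k-k)^2\mathbf 1_{\mathcal E_k}$ are uniformly integrable.*

*(ii) If $F'(\theta)=0$, then $b_k\to\infty$.*

*(iii) Suppose $|F(\theta+u)-F(\theta)|\sim f|u|^{1/\rho}$ as $u\to0$, with $f>0$ and $0<\rho\le1$. Put $\gamma=(1-\rho)/2$. After removing from $\mathcal E_k$ an event of probability $O(e^{-c\sqrt k})$, we have*
$$\mathrm E[G;\mathcal E_k]\sim Ak^\gamma,\qquad \mathrm E(t^*-\theta)^2=O(k^{-\rho}),\qquad\sigma_k^2\to\sigma^2,$$
*where, with $\mathcal N$ standard normal,*
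$$A=\frac{\mathrm E|\sqrt v\,\mathcal N/\theta|^{1+\rho}}{(1+\rho)\,\theta\,(mf)^\rho}.$$

*(iv) If $\rho=1$ in (iii), then $2b_k\to v/(m\theta^3f)-1$.*

*Proof.* Part (i) follows from (5.4), because $B-k$ and $\Delta$ are centred i.i.d. sums with finite variance. By Cauchy–Schwarz, $\mathrm E[\Lambda(\theta)-k;\mathcal E_k^c]=o(1)$. Hence
$$b_k=\mathrm E[G;\mathcal E_k]-\mathrm E[\widetilde M-M_k;\mathcal E_k]+o(1).\tag{5.5}$$

(ii) For every fixed $u$, the number of claims within $u/\sqrt k$ of $\theta$ has mean $o(\sqrt k)$. So $\sqrt k\,|x(B+w\sqrt k)-\theta|\to\infty$ in probability for every $w\neq0$. Since $\Delta/\sqrt k$ converges in law to $\sqrt v\,\mathcal N$, (5.3) and (5.4) give $G\to\infty$ in probability. Apply Fatou's lemma in (5.5).

(iii) Counting the claims within $uk^{-\rho/2}$ of $\theta$ on either side gives
$$k^{\rho/2}\big(\theta-x(B+w\sqrt k)\big)\to\operatorname{sgn}(w)\,\big(|w|/(mf)\big)^\rho$$
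in probability. By monotonicity, the convergence is locally uniform in $w$. Thus $G/\sqrt k\to0$ in probability, and $\widetilde M-B=\Delta/\theta+G$. It follows that $k^{-\gamma}G$ converges in law to the variable whose mean defines $A$. Together with (i), this also gives $\sigma_k^2\to\sigma^2$.

It remains to prove uniform integrability. Choose $C$ large and then $\delta$ small. For integers $\sqrt k\le s\le\delta k$, each of the two intervals of length $C(s/k)^\rho$ adjacent to $\theta$ has mass at least $3s/k$. Given $D(k)\ge k$, each contains more than $s+1$ claims with probability at least $1-e^{-cs}$.

Remove the exceptional events from $\mathcal E_k$. Then
$$|x(B+s)-\theta|\le C\big((|s|+\sqrt k)/k\big)^\rho$$
whenever $B+s$ lies between $B$ and $\widetilde M$. For $|s|>\delta k$ this holds simply because $t_0<x\le t_1$. By (5.4) we obtain the bound on $t^*$, and also
$$k^{-\gamma}G\le C(1+|\Delta|/\sqrt k)^{1+\rho}.$$
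The right side is uniformly integrable since $1+\rho\le2$.

(iv) Here $A=v/(2m\theta^3f)$. By (5.5), it suffices to show that the fractional part of $\widetilde M$ has limiting mean $1/2$.

Take thresholds $t_0<\theta<t_1$ within $\varepsilon$ of $\theta$, and use the binomial component. With probability tending to one, $\mathcal G$ is such that $\Sigma(t_1)<R(k)<\Sigma(t_0)$ for all values of $J$ with $|J-n_*p_*|\le n_*^{2/3}$. In this range, raising $J$ by one raises $\widetilde M$ by $(1+O(\varepsilon))\eta/\theta$.

The average of the fractional part over any $\lceil\eta^{-2}\rceil$ consecutive values in this range is therefore a Riemann sum equal to $1/2+O(\varepsilon)$. The law of $J$ is asymptotically invariant in total variation under bounded shifts. So the mean fractional part is $1/2+O(\varepsilon)+o(1)$. Let $\varepsilon\to0$. ∎

### 5.4. Extinction criterion for the critical s.f.-society

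*Proof of Theorem 3.3.* (b) Here $F'(\theta)>0$ and $2\lim b_k<\sigma^2$. Take $g(k)=\log(1+k)$. Taylor's formula and Lemma 5.3(i) give
$$\mathrm E[g(M_k)-g(k);\mathcal E_k]=\frac{2b_k-\sigma_k^2+o(1)}{2k}.$$
The contribution of $\mathcal E_k^c$ is at most
$$\mathrm E[D(k)/k;\mathcal E_k^c]\le m\,\mathrm P[\mathcal E_k^c]+C\big(\mathrm P[\mathcal E_k^c]/k\big)^{1/2}=o(1/k).$$
So $Tg\le g$ at large $k$, and (E) holds.

(a) By Lemma 5.3 there is $0<a<1$ with $\liminf\,(2b_k-(1+a)\sigma_k^2)>0$. For $\lambda\ge1$ put $g_\lambda(k)=(1+k/\lambda)^{-a}$. Expand in $(M_k-k)/(\lambda+k)$ and use Lemma 5.3(i) for the remainder. For large $k$, uniformly in $\lambda$,
$$\mathrm E[g_\lambda(M_k)-g_\lambda(k);\mathcal E_k]\le-\frac{c\,g_\lambda(k)}{\lambda+k}.$$

To absorb the event $\mathcal E_k^c$, put
$$g=\sum_{j\ge j_0}2^j\pi_j\,g_{2^j}.$$
This function is finite by Lemma 5.1, positive, and decreasing to zero. Let $2^j\le k<2^{j+1}$ with $j\ge j_0$. On $\mathcal E_k$, every term contributes a nonpositive amount to $Tg(k)-g(k)$, and the $j$th contributes at most $-c\pi_j/9$. The event $\mathcal E_k^c$ contributes at most $\pi_jg(0)$.

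For $j_0$ large we have $g(0)\le c/9$, so $Tg\le g$ on $[2^{j_0},\infty)$. By optional stopping, any RDBP started from $L$ falls below $2^{j_0}$ with probability at most $g(L)/g(2^{j_0})$. This proves (U). ∎

### 5.5. Envelopment theorem

The next lemma gives, at criticality, an approximate stochastic monotonicity of the kind sought in [BD], Remark 6.10.

**Lemma 5.4.** *Under condition (b) of Theorem 3.4, there are $C,c>0$ such that*
$$\mathrm P[M_{k'}\ge j]\ge\mathrm P[M_k\ge j]-Ce^{-ck}\qquad\text{for all }j\text{ and all }k'\ge k\ge1.$$

*Proof.* By summation it suffices to treat $k'=k+1$ with $k$ large. Take the smallest solution $\theta$ of (2.1). We have $r-m\mathrm E(X-\theta)^+=\theta>0$. So we can fix $t_0<\theta$ with $m\bar F(t_0)>1$ such that
$$\zeta=R-\sum_{i\le D}(X_i-t_0)^+,$$
computed from the $(k+1)$st family, has positive mean. Fix $t_1$ with $0<m\bar F(t_1)<1$. Fix $\varepsilon$ so small that
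$$\mathrm E\zeta^+-\frac{\mathrm E\zeta^-}{1-\varepsilon}>2\varepsilon,\tag{5.6}$$
and use the binomial component for the first $k$ families.

By Lemmas 5.1 and 5.2 we may assume $|j-k|\le\delta_0k$, for any fixed $\delta_0>0$. If $\delta_0$ is small, the $\mathcal G$-measurable event $\{B(t_1)<j\le B(t_0),\ n_*\ge ck\}$ fails with exponentially small probability. We work on this event, conditionally on $\mathcal G$.

Let $H_b$ be $R(k)$ minus the sum of the $j$ largest claims when $J=b$. Its increments in $b$ lie in $[(1-\varepsilon)\eta,\eta]$. We have $M_k\ge j$ exactly when $H_J\ge0$. The $j$th largest claim exceeds $t_0$, so (5.1) shows that $M_{k+1}\ge j$ whenever $H_J+\zeta\ge0$.

Let $b^*$ be the least $b$ with $H_b\ge0$; if there is none, there is nothing to prove. With $w_b=\mathrm P[J=b\mid\mathcal G]$, the conditional difference of the two probabilities is at least
$$\mathrm E\sum_{1\le s\le\zeta^+/\eta}w_{b^*-s}\;-\;\mathrm E\sum_{0\le s<\zeta^-/((1-\varepsilon)\eta)}w_{b^*+s}.\tag{5.7}$$

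Suppose first that $|b^*-n_*p_*|\le\delta n_*$. As $\delta\to0$ and $n_*\to\infty$, we have $w_{b^*\pm s}/w_{b^*}\to1$ for each fixed $s$. Log-concavity of the binomial law also gives
$$w_{b^*+s}/w_{b^*}\le e^{C(\delta+1/n_*)s}\qquad(s\ge0).$$
Since $\zeta^-$ has an exponential moment, Fatou's lemma and dominated convergence apply. They show that (5.7), divided by $w_{b^*}$, has lower limit at least
$$\frac1\eta\Big(\mathrm E\zeta^+-\frac{\mathrm E\zeta^-}{1-\varepsilon}\Big)-2.$$
This is positive by (5.6). So (5.7) is positive for some fixed $\delta>0$ and all large $k$.

If $|b^*-n_*p_*|>\delta n_*$, the subtracted term in (5.7) is at most
$$\mathrm P\big[|J-n_*p_*|>\delta n_*/2\mid\mathcal G\big]+\mathrm P\big[\zeta^->(1-\varepsilon)\eta\delta n_*/2\mid\mathcal G\big]\le Ce^{-ck}.\qquad∎$$

**Lemma 5.5.** *Let $\alpha=1$ and let the variances be finite. From any starting point, the expected number of visits of $(S_n)$ to a state $k\ge1$ is at most $e^{C\sqrt k}$.*

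*Proof.* The pair $(B-k,\Delta)/\sqrt k$ has a Gaussian limit. This limit is nondegenerate: $B$ is not constant, and the claims above $\theta$ still fluctuate when their number is given. If $\Delta<0$, then $M_k<B$. Hence
$$\mathrm P[M_k\le k-\sqrt k]\ge c\qquad\text{for all }k\ge1,$$
where small $k$ are covered by $\mathrm P[D=0]>0$. Each such step lowers $\sqrt k$ by at least $1/2$. So from $k$ the chain descends to $0$ without returning to $k$ with probability at least $c^{2\sqrt k+1}$. ∎

*Proof of Theorem 3.4.* Either of (E) and (U) implies the stated consequences, since $\Gamma_n(L)\le W_n(L)$. Cases (a) and (c) are Theorems 3.2 and 3.3.

In case (b), suppose that (E) fails, so that $h(k)=\mathrm P[S_n(k)\to\infty]$ is not identically zero. Let $e(k)=Ce^{-ck}$ be the error in Lemma 5.4, with $e(0)=0$. By Lemma 5.5,
$$\Phi(k)=\mathrm E\sum_{n\ge0}e(S_n(k))<\infty .$$
We have $Th=h$ and $T\Phi=\Phi-e$. Define
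$$g(k)=\max_{0\le l\le k}\big(h(l)-\Phi(l)\big).$$
This function is increasing, takes values in $[0,1]$, and vanishes at $0$. For $1\le l\le k$, Lemma 5.4 gives
$$Tg(k)\ge Tg(l)-e(l)\ge T(h-\Phi)(l)-e(l)=h(l)-\Phi(l).$$
Thus $Tg\ge g$, and $g(\Gamma_n)$ is a bounded submartingale for every RDBP. Therefore $\mathrm P[\Gamma_n(L)\to\infty]\ge g(L)$.

Finally, start $(S_n)$ at a point where $h>0$. On survival, $h(S_n)\to1$ by Lévy's zero–one law. The nonnegative supermartingale $\Phi(S_n)$ has mean tending to zero, so it tends to zero almost surely. Hence $\sup g=1$, which is (U). ∎

### 5.6. Counterexample

The idea is that a windfall of resources can be worth more to a smaller population. If the windfall covers all large claims, a great many tiny claims are served as well. A policy that keeps the population somewhat larger forfeits this gain. We arrange that the population needs such gains in order to pass infinitely many dangerous levels quickly.

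#### 5.6.1. Reduction to one level

Fix $0<\gamma<\min(1/2,2-p)$ and put $\rho=1-2\gamma$. Let $D$ equal $0$ or $40$ with equal probability, so that $m=20$. Put $t_0=1.005$, $\theta=1.01$ and $t_1=1.015$.

Let $F_0$ put mass $9/10$ uniformly on $(0,10^{-3})$, and mass $1/10$ on $(1,1.02)$ with density proportional to $|x-\theta|^{1/\rho-1}$. Call the laws of $R$ and $X$ *admissible* if both variables are bounded, $F$ is continuous, $F=F_0$ on $[0,t_1]$, and
$$r=m\,\mathrm E[X;X>\theta].$$
Then $\alpha=1$, Lemma 5.3(iii) applies, and $q_S<1$ by Theorem 3.3(a).

**Proposition 5.6.** *Fix admissible laws, a policy that is strongest-first on all sufficiently long lists, $\varepsilon>0$ and an integer $L$. For all large $K$ there are admissible $R',X'$, and a policy differing from the given one only on lists of length in $[5K,60K]$, with the following properties.*

*(a) As $K\to\infty$, the differences $R'-R$ and $X'-X$ tend to $0$ in $L^p$, and they are nonzero with probability tending to $0$.*

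*(b) The new s.f.-extinction probability is at most $q_S+\varepsilon$.*

*(c) Under the new laws and policy, any population of initial size at most $L$ dies out with probability at least $1-\varepsilon$.*

*Proof of Theorem 3.5.* Start from admissible laws and the s.f.-policy, and write $q_S=1-2h_0$. Apply the proposition repeatedly, with $L=i$ and $\varepsilon=\varepsilon_i$, where $\sum\varepsilon_i<h_0$. After step $i$ there is $n_i$ such that
$$\mathrm P\Big[\max_{n\le n_i}S_n\ge i\Big]>h_0,\qquad \mathrm P[\Gamma_{n_i}(L)=0]>1-2\varepsilon_i\quad(L\le i).$$
Since $D$ is bounded, these events involve boundedly many variables and lists of bounded length. Choose the successive values of $K$ so large that the variables converge in $L^p$ and in total variation, and that all these inequalities persist in the limit.

The limit has continuous $F$, with $\alpha=1$ and $F'(\theta)=0$. The inequalities give $q_S<1$ and the almost sure extinction of every $\Gamma(L)$. By Lévy's zero–one law, $\sup_L\mathrm P[S_n(L)\to\infty]=1$. So the probability in (3.1) has lower limit $0$. ∎

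It remains to prove the proposition.

#### 5.6.2. The perturbation

We choose $\nu$ small, then $Z$ large, then $K$ large. Constants $C$ may depend on the given laws, but not on these parameters. With $A$ from Lemma 5.3, put
$$\omega=AK^{\gamma-1},\qquad z_+=Z^{2/\gamma},\qquad y=2rz_+,\qquad\nu_2=(\theta-2\nu)/Z.$$
A number $\kappa>0$, depending on $\nu$ and $Z$, is fixed in (5.12). Make the following changes independently.

- Replace each production by $0$ with probability $\theta\omega/r$.
- Give each parent bonuses of sizes $2K$, $ZK$ and $yK/\nu$, with respective probabilities $\nu\omega/K$, $\nu_2\omega/K$ and $\nu\kappa\omega/K$.
- Raise each claim exceeding $t_1$ by $yK$, with probability $\kappa\omega/(Km\bar F(t_1))$.

Both $r$ and $m\mathrm E[X;X>\theta]$ increase by $\kappa y\omega$, so the new laws are admissible. The changes have $p$th moments $O(K^{\gamma+p-2})$, with constants depending on $\nu$ and $Z$. This proves (a).

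On lists of length $t\in[5K,60K]$, the new policy serves the $\lfloor t/20\rfloor$ smallest claims first, and then the others in decreasing order. For $k$ parents these smallest claims number about $k$ and cost at most about $10^{-3}k$. By the law of large numbers, the rule multiplies the population by a limiting factor in $[1.99,2]$.

#### 5.6.3. The limiting process

Suppose that $zK$ parents receive a bonus $xK$. By Lemma 5.2 the s.f.-policy serves $(\psi(z,x)+o(1))K$ children, where $\psi(z,x)/z$ is the value of $\alpha$ for mean production $r+x/z$.

Per parent, the claims in $(1,\theta)$ have mean number $1$ and mean total between $1$ and $1.01$. The tiny claims have mean total $0.009$. Hence $\psi(z,x)\le20z$ always, and
$$\psi(z,x)=20z\ \text{ if }x\ge1.02z,\qquad z+x/\theta\le\psi(z,x)\le z+x\ \text{ if }x\le z.\tag{5.8}$$

Let $z=k/K$ lie in a compact subset of $(0,\infty)$, and let a generation of size $k$ last time $\omega z$. The three bonuses and the raised claims then arrive at asymptotic rates $\nu$, $\nu_2$, $\nu\kappa$ and $\kappa$. Two of them coincide in a given generation with probability $O(\omega^2)$.

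Consider a generation with none of them. By Lemma 5.3, the unperturbed drift is $(A+o(1))k^\gamma$. Production of mean $\theta\omega k$ is removed, and the marginal claim tends to $\theta$, so $(1+o(1))\omega k$ children are lost on average. Conditioning on the absence of raised claims changes the drift by $O(\omega\sqrt k)=o(K^\gamma)$. The increment of $z$ therefore has mean
$$\omega z\,(z^{\gamma-1}-1+o(1)),$$
and second moment $O(1/K)=o(\omega)$.

By Doob's inequality and Gronwall's lemma, between these rare events the rescaled chain follows $\dot z=z^{\gamma-1}-1$ up to an error tending to zero. The law of large numbers gives the jumps. Call a raised claim or a third bonus an *alarm*. Until the first alarm, the rescaled s.f.-chain thus converges in law, on bounded time intervals and for any convergent sequence of starting points, to the process with generator
$$\mathcal L\phi(z)=(z^{\gamma-1}-1)\phi'(z)+\nu\big[\phi(\psi(z,2))-\phi(z)\big]+\nu_2\big[\phi(\psi(z,Z))-\phi(z)\big].$$
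We speak of jumps of the first and second kind.

Under the new policy the limit is the same above $3$. On reaching $3$, it moves instantly to a point of $[5,7]$. From a starting point in $[1/2,3]$ it first moves instantly into $[3,7]$. Under either policy, a raised claim arriving while $z\le z_+$ kills the population with probability tending to one, because $y>rz_+$.

#### 5.6.4. Estimates for the limiting process

Ignore alarms for the moment. For $z\ge3$, let $u(z)$ be the probability of exceeding $z_+$ before reaching $3$. Let $\mathsf t(z)$ be the mean time until one of these occurs. Above $3$ the flow is downward, with speed in $[0.4,1]$, and all jumps are upward. Hence $u$ is increasing, and it is positive on $(3,\infty)$.

*First, $\sup\mathsf t\le Cz_+^2$.* On $[Z,z_+]$, (5.8) and $2\nu+\nu_2Z=\theta$ give $\mathcal Lz^2\ge\nu_2Z^2/\theta^2\ge1$. So the mean exit time from this interval is at most $(20z_+)^2$.

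From $z\le Z$, with probability at least $e^{-10\theta}$ there is no jump of the second kind before time $10Z$. Without such jumps the drift is at most $-0.4+2\nu\le-0.2$. So $3$ is then reached by time $10Z$ with probability at least $1/2$. The Markov property proves the bound.

*Second,* fix an integer $\ell>4/\gamma$. For $3\le z\le\delta Z$, with $\delta$ and $\nu$ small in terms of $\ell$,
$$\mathcal Lz^\ell\le z^{\ell-1}\big(-0.4\,\ell+C\nu+\theta\,20^\ell\delta\big)\le-1.$$
So the mean exit time from $(3,\delta Z]$ is at most $z^\ell$, and an upward exit has probability at most $(z/\delta Z)^\ell$. With the first bound, this gives
$$\mathsf t(z)\le C,\qquad u(z)\le CZ^{-\ell}\qquad(3\le z\le60).\tag{5.9}$$

*Third,* follow the first two jumps from $7$. By (5.8), a jump of the first kind adds between $1$ and $2$, so
$$u(7)\le C\nu^2u(11)+C\nu_2\,u(180).$$
From $18$, two hundred jumps of the first kind within unit time lead beyond $180$. Hence $u(18)\ge c(\nu)\,u(180)$, with $c(\nu)>0$ independent of $Z$. For large $Z$ it follows that
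$$u(7)\le C\nu^2u(18).\tag{5.10}$$

Now consider the s.f.-limit started in $[1/2,3]$. A cycle consists of waiting for a jump and then running until the process reaches $3$ or exceeds $z_+$. The jump lands at or below $60$, so by (5.9) a cycle has mean length at most $1/\nu+C$.

The flow enters $[0.9,1.5]$ in bounded time and stays there. So with probability at least $1/2$ the jump is of the first kind and starts from this interval. By (5.8) it then lands at or above $18$. Each cycle therefore exceeds $z_+$ with probability at least $u(18)/2$. From any starting point in $[1/2,20]$ we obtain
$$\mathrm E[\text{time to exceed }z_+]\le\frac{C}{\nu\,u(18)}.\tag{5.11}$$
Choose
$$\kappa=\nu^{3/2}u(18).\tag{5.12}$$
By (5.9), $\kappa y^2\to0$ as $Z\to\infty$. By (5.11), the s.f.-limit exceeds $z_+$ before the first alarm with probability at least $1-C\sqrt\nu$.

Under the new policy, every excursion after the first starts at or below $7$ and, if it returns to $3$, lasts at least time $2$. The mean number of excursions begun before the first raised claim is at most $C/\kappa$. By (5.9) and (5.10), the probability of exceeding $z_+$ before that claim is at most
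$$u(20)+\frac{Cu(7)}\kappa\le CZ^{-\ell}+C\sqrt\nu .$$
A third bonus precedes that claim with probability at most $\nu$.

A population started below $K/2$ either dies out or enters $[K/2,20K]$. The convergence in Section 5.6.3 now proves (c). It also shows that, from anywhere in $[K/2,20K]$, the s.f.-chain exceeds $z_+K$ with probability at least $1-C\sqrt\nu-o(1)$.

#### 5.6.5. Small and large populations

To prove (b), we still need to control the s.f.-chain below $K/2$ and above $z_+K$.

**Lemma 5.7.** *Let $D$ be as above. Suppose that for $2k_0\le k\le k_1\le\infty$ we have $M_k\ge\min\{D(k),U_k\}-1$, where*
$$\mathrm EU_k\ge k+ak^\gamma,\qquad\mathrm E(U_k-k)^2\le Vk,\qquad V\ge1.$$
*If $ak_0^\gamma/V$ exceeds a constant depending only on $\gamma$, then $\mathrm EM_k\ge k+ak^\gamma/2$ in this range. Moreover, the chain started from $l\ge 2k_0$ falls below $2k_0$ before exceeding $k_1$ with probability at most $(2k_0/l)^\gamma$.*

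*Proof.* We have
$$(U_k-D(k))^+\le\frac{(U_k-D(k)+19k)^2}{76k},$$
whose mean is at most $CV$. So $\min\{D(k),U_k\}-1$ has mean at least $k+ak^\gamma/2$, and second moment about $k$ at most $CVk$.

Let $g(x)=(k_0/\max\{x,k_0\})^\gamma$. For $k\ge2k_0$ and all real $x$,
$$g(x)\le g(k)+g'(k)(x-k)+C(x-k)^2/k^2.$$
Therefore $Tg(k)-g(k)\le(CV-\gamma ak_0^\gamma/2)/k\le0$. Optional stopping concludes the proof. ∎

Below, $\Lambda$ and $t^*$ refer to the unperturbed variables. By (5.3) and Lemma 5.3,
$$\mathrm E\Lambda(t^*)=k+(A+o(1))k^\gamma,\qquad\mathrm E(\Lambda(t^*)-k)^2=O(k).$$

*Large populations.* For $t\le t_1$, the perturbation adds $\Theta/t$ to $\Lambda(t)$. Here $\Theta$ is the change in total production minus the change in total claims. It is a centred sum over families. Since $\kappa y^2\to0$, its variance is at most $CZK^\gamma k$.

Its conditional mean $\bar\Theta$ given the unperturbed variables is centred, with variance at most $C\omega^2k$. By Cauchy–Schwarz and Lemma 5.3(iii),
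$$|\mathrm E[\Theta/t^*]|=\big|\mathrm E[\bar\Theta\,(1/t^*-1/\theta)]\big|\le C\omega k^{(1-\rho)/2}=C\omega k^\gamma .$$
By (5.2), Lemma 5.7 applies with
$$U_k=\Lambda(t^*)+\Theta/t^*,\qquad a=A/2,\qquad V=CZK^\gamma,\qquad k_0=Z^{3/(2\gamma)}K,\qquad k_1=\infty .$$
From above $z_+K$, the chain therefore survives with probability at least $1-CZ^{-1/2}$.

*Small populations.* First consider the chain without raised claims. Bonuses can only increase $M_k$, so we may take $U_k=\Lambda(t^*)-\xi/t^*$, where $\xi$ is the production removed. For $k\le K/2$,
$$\mathrm E[\xi/t^*]\le\theta\omega k/t_0\le\tfrac34Ak^\gamma .$$
Lemma 5.7 applies with $a=A/5$, $V=C$, $k_1=K/2$, and a constant $k_0$ independent of the parameters.

By convexity, $\mathrm EM_k^{2-\gamma}\ge k^{2-\gamma}+ak/2$ in this range. So the expected sum of the population sizes before leaving the range is at most $CK^{2-\gamma}$. The probability that a raised claim would have occurred by then is at most $(\kappa\omega/K)\,CK^{2-\gamma}\le C\kappa$.

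Finally, fix $l$ with $(2k_0/l)^\gamma<\varepsilon/4$, for this constant $k_0$. The unperturbed s.f.-chain started from one individual reaches at least $l$ within some fixed time with probability at least $1-q_S-\varepsilon/4$. By (a), the same holds for the perturbed chain, up to $o(1)$. Combining this with the three ranges, the perturbed chain survives with probability at least
$$1-q_S-\varepsilon/2-C\kappa-C\sqrt\nu-CZ^{-1/2}-o(1).$$
This proves (b), and with it Proposition 5.6. ∎

## 6. Significance of the results

Away from criticality, the envelope needs no more than the means that define $\alpha$ and $\beta$. At criticality the two extreme societies behave differently. Fluctuations never rescue the w.f.-society, because the number it serves is bounded above by a linear expression. They can rescue the s.f.-society, because the number it serves is essentially a maximum of linear expressions. Theorem 3.3 weighs this gain against rounding and variance.

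The lower envelope is not universal. Serving fewest children from a given population does not always make survival least likely, as Theorem 3.5 shows.

Two questions remain open. We do not decide the fate of the s.f.-process in the equality case of Theorem 3.3, although under exponential moments the envelope holds there too. Nor do we know whether finite variances alone give the envelopment theorem at criticality, outside the cases of Theorem 3.3.
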